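\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Loss}{\mathcal{L}_n}
\newcommand{\Feas}{\mathcal{C}}
\newcommand{\betahat}{\widehat{\beta}}
\newcommand{\betastar}{\beta^*}
\newcommand{\betamin}{\beta^*_{\min}}
\newcommand{\boracle}{\widehat{\beta}^{\mathcal{O}}}
\newcommand{\zhat}{\widehat{z}}
\newcommand{\Qhat}{\widehat{Q}}
\newcommand{\inprod}[2]{\langle #1,\, #2\rangle}
\newcommand{\opnorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\bf\LARGE Support recovery by monotonicity:\\[4pt]
A short proof of the nonconvex\\[4pt] primal-dual witness theorem}

\vspace{.25in}
Claude. Autonomous unpublished manuscript
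\end{center}

\begin{abstract}
The primal-dual witness theorem of Loh and Wainwright says that restricted strong convexity and strict dual feasibility force a nonconvex regularized $M$-estimator to have exactly one stationary point. We give a self-contained proof of about a page, by showing that the direction toward the witness is a descent direction at every other feasible point. The proof needs no second-order optimality theory, no cone condition and no earlier consistency theorem, and it drops several of the original hypotheses. It also finds the exact sample size threshold. The statement printed in 2014 is false in a narrow range of parameters, where the concavity of the penalty is within half a percent of the curvature of the loss. We give a counterexample for every parameter value in that range and prove the statement for all other values. We then recover the accompanying $\ell_\infty$-bounds and apply the argument to least squares regression.
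\end{abstract}

\section{Introduction}

A basic task in high-dimensional regression is to find the nonzero coordinates of a sparse parameter vector. The Lasso does so only when the design satisfies an incoherence condition~\cite{ZhaYu06,Wai09}. Penalties that level off for large arguments, such as SCAD~\cite{FanLi01} and MCP~\cite{Zha10}, avoid the bias responsible for this restriction. Their price is a nonconvex objective, for which a gradient method can promise no more than a stationary point.

Theory for these estimators has covered successively larger sets of solutions. Zhang and Zhang~\cite{ZhaZha12} treat global minimizers and sparse local solutions. Fan, Xue and Zou~\cite{FanEtal14} treat the output of a particular algorithm. Loh and Wainwright~\cite{LohWai15} bound the estimation error of every stationary point. In a second paper~\cite{LohWai14}, the same authors extend the primal-dual witness (PDW) method of Wainwright~\cite{Wai09} to nonconvex programs. Their main theorem starts from the minimizer $\betahat$ of the objective over the true support $S$. It asserts that if the loss satisfies restricted strong convexity (RSC) and $\betahat$ is strictly dual feasible, then $\betahat$ is the only stationary point of the full program.

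The proof in~\cite{LohWai14} has six stages. The error bound of~\cite{LohWai15} places $\betahat$ in the interior of the constraint set (Lemma~9 there). A Hessian computation makes the restricted program strictly convex (Lemma~2). An extension of the second-order conditions of Fletcher and Watson~\cite{FleWat80} makes $\betahat$ a local minimum (Lemma~10). An arbitrary stationary point is then confined first to a unit ball, next to a cone, and finally to the coordinates in $S$ (Lemmas~3 and~4). Loh~\cite{Loh17} adapts the method to robust losses. We know of no simpler proof in the literature.

Our contribution is to replace the first stage by a one-line estimate and the other five by a single inequality. If $\nu$ is the difference of two points in an $\ell_1$-ball of radius $R$, and $|S|\le k$, then
\begin{equation}
\label{EqnSplit}
\|\nu\|_1^2
=\|\nu_S\|_1^2+\big(\|\nu\|_1+\|\nu_S\|_1\big)\|\nu_{S^c}\|_1
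\le k\|\nu\|_2^2+4R\,\|\nu_{S^c}\|_1 .
\end{equation}
RSC differs from strong convexity by a multiple of $\|\nu\|_1^2$. Curvature absorbs the first term on the right of~\eqref{EqnSplit}, and the dual feasibility margin assumed in~\cite{LohWai14} is exactly enough to absorb the second. The objective therefore increases strictly along every feasible ray from $\betahat$. This gives uniqueness and global optimality together.

Several ingredients are borrowed. Comparing two subgradients through RSC, and using the diameter of the $\ell_1$-ball to charge the RSC error to the dual margin, both occur in Lemmas~3 and~4 of~\cite{LohWai14}. There the diameter bound is applied to all of $\|\nu\|_1^2$, which yields only a cone condition. Feng and Zhang~\cite{FenZha19} also compare subgradients of a concave penalty at a local solution and at an oracle vector, for least squares under a restricted eigenvalue condition. Uniqueness among \emph{sparse} solutions is proved in~\cite{ZhaZha12,ZhaEtal18}, and Mei, Bai and Montanari~\cite{MeiEtal18} obtain uniqueness by first showing that stationary points are sparse. In optimization, linear growth is known to exclude nearby stationary points of a weakly convex function~\cite{DavEtal18}. What we add is the use of the splitting~\eqref{EqnSplit} to finish the proof in one step, together with the example showing that the resulting threshold is exact.

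Section~\ref{SecBackground} fixes the setting. Section~\ref{SecMain} states the theorem, compares it with the printed version and gives two consequences. The whole proof of the theorem is in Appendix~\ref{AppMain}, and the later appendices are not needed for it. Numbering and constants quoted from~\cite{LohWai14} refer to the arXiv version of December 2014.

\paragraph{Notation:}
The subspace of vectors vanishing outside $S$ is $\real^S$. The subvector $v_S$ is padded with zeros when needed, and $\mathbf{1}_S$ is the indicator vector of $S$. The function $\sign$ acts coordinatewise, with $\sign(0)=0$. The largest absolute row sum of a matrix $A$ is $\opnorm{A}_\infty$.

\section{Problem formulation}
\label{SecBackground}

The definitions in this section are those of~\cite{LohWai14}.

\subsection{Regularized $M$-estimators}

Let $\Omega\subseteq\real^p$ be open and convex, let the loss $\Loss$ be differentiable on $\Omega$, and let $\lambda,R>0$. We study the program
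\begin{equation}
\label{EqnProgram}
\min_{\beta\in\Feas}\ \phi(\beta),\qquad
\phi(\beta):=\Loss(\beta)+\sum_{j=1}^p\rho_\lambda(\beta_j),\qquad
\Feas:=\{\beta\in\Omega:\|\beta\|_1\le R\}.
\end{equation}
The target is a vector $\betastar\in\Omega$ whose support $S$ has at most $k$ elements, where $1\le k\le p$. In applications it minimizes the expected loss, but the main theorem is deterministic and does not use this.

\subsection{Class of regularizers}

A continuous function $\rho_\lambda:\real\to\real$ is called \emph{$\mu$-amenable} when
\begin{enumerate}
\item[(i)] it is even and vanishes at $0$;
\item[(ii)] it is nondecreasing on $(0,\infty)$;
\item[(iii)] $\rho_\lambda(t)/t$ is nonincreasing on $(0,\infty)$;
\item[(iv)] it is differentiable away from $0$;
\item[(v)] $\rho_\lambda(t)+\frac{\mu}{2}t^2$ is convex; and
\item[(vi)] $\rho_\lambda'(t)\to\lambda$ as $t\downarrow0$.
\end{enumerate}
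It is \emph{$(\mu,\gamma)$-amenable}, for $\gamma>0$, when also $\rho'_\lambda$ vanishes on $[\gamma\lambda,\infty)$. An example is the MCP, $\rho_\lambda(t)=\int_0^{|t|}(\lambda-\mu s)_+\,ds$, with $\gamma=1/\mu$.

Put $\partial\rho_\lambda(t):=\{\rho'_\lambda(t)\}$ for $t\ne0$ and $\partial\rho_\lambda(0):=[-\lambda,\lambda]$. For a vector $\beta$, let $\partial\rho_\lambda(\beta)$ be the product of the sets $\partial\rho_\lambda(\beta_j)$. The convex function in (v) has subdifferential $\partial\rho_\lambda(t)+\mu t$, and its slopes are nondecreasing. Hence
\begin{equation}
\label{EqnMono}
\inprod{w-w'}{\beta-\beta'}\ge-\mu\|\beta-\beta'\|_2^2
\qquad\text{for } w\in\partial\rho_\lambda(\beta),\ w'\in\partial\rho_\lambda(\beta').
\end{equation}
For $t>0$, conditions (ii), (iii) and (vi) give $0\le\rho'_\lambda(t)\le\rho_\lambda(t)/t\le\lambda$. Hence
\begin{equation}
\label{EqnLip}
\|w\|_\infty\le\lambda\qquad\text{for } w\in\partial\rho_\lambda(\beta).
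\end{equation}

\subsection{Restricted strong convexity}

Let $\alpha_1,\alpha_2>0$ and $\tau_1,\tau_2\ge0$. The loss is \emph{$(\alpha,\tau)$-RSC} when every pair of points $\beta,\beta+\Delta\in\Omega$ satisfies
\begin{subequations}
\begin{align}
\label{EqnRSC1}
\inprod{\nabla\Loss(\beta+\Delta)-\nabla\Loss(\beta)}{\Delta}
&\ge\alpha_1\|\Delta\|_2^2-\tau_1\frac{\log p}{n}\|\Delta\|_1^2
&&\text{if }\|\Delta\|_2\le1,\\
\label{EqnRSC2}
\inprod{\nabla\Loss(\beta+\Delta)-\nabla\Loss(\beta)}{\Delta}
&\ge\alpha_2\|\Delta\|_2-\tau_2\sqrt{\frac{\log p}{n}}\|\Delta\|_1
&&\text{if }\|\Delta\|_2\ge1.
\end{align}
\end{subequations}
Our proof uses only the first inequality. Throughout, we abbreviate
\[
\eta:=\tau_1\frac{\log p}{n}\qquad\text{and}\qquad \kappa:=\alpha_1-\mu-k\eta .
\]

\subsection{Primal-dual witness construction}

Write $\partial\phi(\beta):=\nabla\Loss(\beta)+\partial\rho_\lambda(\beta)$, a product of intervals. Working one coordinate at a time, the one-sided derivative of $\phi$ in a direction $d$ is
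\begin{equation}
\label{EqnDir}
\phi'(\beta;d)=\max_{v\in\partial\phi(\beta)}\inprod{v}{d}.
\end{equation}
A point $\beta\in\Feas$ is \emph{stationary} when $\phi'(\beta;\beta'-\beta)\ge0$ for every $\beta'\in\Feas$. Points with $\|\beta\|_1=R$ are included.\footnote{In~\cite{LohWai14}, the contribution of the penalty to~\eqref{EqnDir} is written as a limit of its slopes along the ray. The two expressions agree, by (vi) and because (iv) and (v) make $\rho'_\lambda$ continuous away from $0$.}

The PDW construction produces two vectors.
\begin{enumerate}
\item[(i)] The \emph{primal output} $\betahat$ is a minimizer of $\phi$ over $\Feas\cap\real^S$. When $\Omega=\real^p$, one exists by compactness. For general $\Omega$, its existence is part of the hypothesis, as it is in~\cite{LohWai14}.
\item[(ii)] The \emph{dual vector} $\zhat$ solves $\nabla\Loss(\betahat)-\nabla q_\lambda(\betahat)+\lambda\zhat=0$, where $q_\lambda$ is the differentiable function $q_\lambda(\beta):=\sum_j\big(\lambda|\beta_j|-\rho_\lambda(\beta_j)\big)$.
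\end{enumerate}
Since $\nabla_jq_\lambda(\beta)=0$ when $\beta_j=0$, we have
\begin{equation}
\label{EqnDual}
\lambda\zhat_{S^c}=-\nabla\Loss(\betahat)_{S^c}.
\end{equation}
The construction also calls for $\|\betahat\|_1<R$ and for $\zhat\in\partial\|\betahat\|_1$, which is the same as $0\in\partial\phi(\betahat)$. We prove both.

\section{Main results and consequences}
\label{SecMain}

\subsection{Main results}

The first theorem is Theorem~1 of~\cite{LohWai14}, with weaker conditions on the loss and on $(\lambda,R)$, and with the exact sample size threshold. It is proved in Appendix~\ref{AppMain}.

\begin{theorem}[Uniqueness of the stationary point]
\label{ThmMain}
Let $\Loss$ satisfy~\eqref{EqnRSC1}, and let $\rho_\lambda$ be $\mu$-amenable with $0\le\mu<\alpha_1$. Assume that
\begin{enumerate}
\item[(a)] $\lambda\ge2\|\nabla\Loss(\betastar)\|_\infty$ and $R\ge\max\{2\|\betastar\|_1,\ 4k\lambda/\alpha_1\}$;
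\item[(b)] $\|\zhat_{S^c}\|_\infty\le1-\delta$ for some $\delta\in\big[\frac{4R\tau_1\log p}{n\lambda},\,1\big]$.
\end{enumerate}
If
\begin{equation}
\label{EqnSample}
n>\frac{\tau_1}{\alpha_1-\mu}\,k\log p,\qquad\text{that is, }\kappa>0,
\end{equation}
then $\betahat$ is the unique stationary point of the program~\eqref{EqnProgram}. Moreover, $\|\betahat\|_1<R$, $0\in\partial\phi(\betahat)$, and
\begin{equation}
\label{EqnGrowth}
\phi(\beta)\ge\phi(\betahat)+\frac{\kappa}{2}\|\beta-\betahat\|_2^2\qquad\text{for all }\beta\in\Feas .
\end{equation}
\end{theorem}

\paragraph{Remark:}
The statement printed in~\cite{LohWai14} has the same uniqueness conclusion, the same range of $\mu$ and the same condition~(b). It assumes both RSC inequalities, and in place of (a) and~\eqref{EqnSample} it assumes
\begin{subequations}
\label{EqnPrinted}
\begin{gather}
2\max\Big\{\|\nabla\Loss(\betastar)\|_\infty,\ \alpha_2\sqrt{\tfrac{\log k}{n}}\Big\}\le\lambda\le\sqrt{\frac{(2\alpha_1-\mu)\alpha_2}{56k}},\\
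\label{EqnPrintedR}
\max\Big\{2\|\betastar\|_1,\ \frac{60k\lambda}{2\alpha_1-\mu}\Big\}\le R\le\min\Big\{\frac{\alpha_2}{8\lambda},\ \frac{\alpha_2}{\tau_2}\sqrt{\frac{n}{\log p}}\Big\},\\
\label{EqnPrintedN}
n\ge\frac{2\tau_1}{2\alpha_1-\mu}\,k\log p .
\end{gather}
\end{subequations}
Taken alone, \eqref{EqnPrintedN} is weaker than~\eqref{EqnSample}. The original proof, however, uses more than either. Its Lemma~2 assumes $n\ge\frac{2\tau_1}{\alpha_1-\mu}k\log p$, and the proof of its Lemma~3 needs a further factor of $(4/\delta+2)^2$.\footnote{We recall that the journal version of~\cite{LohWai14} states the theorem under the sample size condition of that Lemma~2, which implies~\eqref{EqnSample}. We have not checked the constants of that version, and our counterexample concerns only the 2014 statement.}

\medskip
The next result shows that Theorem~\ref{ThmMain} contains the printed statement at all parameter values for which that statement is true. Call the numbers $(n,p,k,\alpha_1,\alpha_2,\tau_1,\tau_2,\mu,\lambda,R,\delta)$ \emph{admissible} if $0\le\mu<\alpha_1$, $4R\eta/\lambda\le\delta\le1$, and~\eqref{EqnPrinted} holds with the two terms involving $\betastar$ deleted.

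\begin{proposition}
\label{PropSharp}
Fix admissible parameters.
\begin{enumerate}
\item[(a)] If $\kappa>0$, the printed hypotheses imply those of Theorem~\ref{ThmMain}, so the printed conclusion holds. The inequality $\kappa>0$ is automatic when $\mu<\frac{238}{239}\alpha_1$.
\item[(b)] If $\kappa\le0$, there are a smooth loss, a regularizer and a $k$-sparse target that satisfy all the printed hypotheses with these parameters, and for which the program~\eqref{EqnProgram} has infinitely many stationary points.
\end{enumerate}
\end{proposition}

\noindent The proof is in Appendix~\ref{AppSharp}. Case (b) does occur. For $p\ge2$ and $n\ge240\log p$, the values $k=\alpha_1=\alpha_2=\tau_1=\tau_2=R=\delta=1$, $\lambda=\frac1{60}$ and $\mu=1-\frac{\log p}{n}$ are admissible and give $\kappa=0$.

The $\ell_\infty$-bounds in Theorem~2 of~\cite{LohWai14} carry over to our hypotheses. Let $\betamin:=\min_{j\in S}|\betastar_j|$, and let the \emph{oracle estimator} $\boracle$ be the minimizer of $\Loss$ over $\Omega\cap\real^S$.

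\begin{theorem}
\label{ThmInf}
In the setting of Theorem~\ref{ThmMain}, let $\Loss$ be twice continuously differentiable, and put
\[
\Qhat:=\int_0^1\nabla^2\Loss\big(\betastar+t(\betahat-\betastar)\big)\,dt,\qquad
A:=\big\|(\Qhat_{SS})^{-1}\nabla\Loss(\betastar)_S\big\|_\infty,\qquad
B:=\opnorm{(\Qhat_{SS})^{-1}}_\infty .
\]
\begin{enumerate}
\item[(a)] We have $\|\betahat-\betastar\|_\infty\le A+\lambda B$.
\item[(b)] If $\rho_\lambda$ is $(\mu,\gamma)$-amenable and $\betamin\ge\gamma\lambda+A+\lambda B$, then $\betahat=\boracle$ and $\|\betahat-\betastar\|_\infty\le A$.
\end{enumerate}
\end{theorem}

\noindent The short deduction from Theorem~\ref{ThmMain} is due to Loh and Wainwright. We include it in Appendix~\ref{AppInf}.

\subsection{Ordinary least squares linear regression}

For a $(\mu,\gamma)$-amenable penalty, the oracle estimator can serve directly as the witness. Let $\Omega=\real^p$ and $\Loss(\beta)=\frac1{2n}\|y-X\beta\|_2^2$, where $y=X\betastar+\epsilon$. Assume that $X$ is fixed, with columns satisfying $\|X_j\|_2^2\le n$, and that $\mathbb{E}\exp\inprod{a}{\epsilon}\le\exp(\sigma^2\|a\|_2^2/2)$ for all $a\in\real^n$.

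\begin{corollary}
\label{CorOLS}
Assume~\eqref{EqnRSC1}, and let $\rho_\lambda$ be $(\mu,\gamma)$-amenable with $\kappa>0$. Put $\lambda_0:=2\sigma\sqrt{\log p/n}$ and $r:=\lambda_0/\sqrt{\alpha_1-k\eta}$. If
\[
R\ge\|\betastar\|_1+kr,\qquad \lambda\ge\lambda_0+4R\eta,\qquad \betamin\ge\gamma\lambda+r,
\]
then, with probability at least $1-2/p$, the only stationary point of~\eqref{EqnProgram} is $\boracle$, and it satisfies $\sign(\boracle)=\sign(\betastar)$ and $\|\boracle-\betastar\|_\infty\le r$.
\end{corollary}

\noindent This fixed-design analog of Corollary~1(b) of~\cite{LohWai14} is proved in Appendix~\ref{AppOLS}. It needs no incoherence condition, and it also dispenses with the bound on $\opnorm{(X_S^TX_S/n)^{-1}}_\infty$ assumed there. Related guarantees for least squares appear in~\cite{FanEtal14,FenZha19}.

\section{Discussion}

Strict dual feasibility makes the objective grow linearly off the support, and on a bounded set this growth outweighs the error term in the RSC condition. Once that is used directly, there is no need to locate a competing stationary point before ruling it out. The second RSC inequality and the upper bounds on $\lambda$ and $R$ in~\eqref{EqnPrinted} then play no role, and neither do second derivatives. The only upper bound left on $R$ is the one in condition~(b).

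Like the original theorem, ours assumes~\eqref{EqnRSC1} at every base point. The descent inequality~\eqref{EqnDescent} below, however, compares only $\beta$ and $\betahat$. Given a witness, it therefore excludes stationary points in any region where the curvature bound relative to $\betahat$ is known. We have shown that the threshold~\eqref{EqnSample} is exact, but we make no such claim for the constants in conditions (a) and~(b).

\appendix

\section{Proof of Theorem~\ref{ThmMain}}
\label{AppMain}

First, the restriction $\|\Delta\|_2\le1$ in~\eqref{EqnRSC1} can be dropped. Take a positive integer $m\ge\|\Delta\|_2$, and apply~\eqref{EqnRSC1} with increment $\Delta/m$ at the points $\beta+i\Delta/m$, for $0\le i<m$. The left sides telescope. Summing and multiplying by $m$ gives
\begin{equation}
\label{EqnRSC}
\inprod{\nabla\Loss(\beta+\Delta)-\nabla\Loss(\beta)}{\Delta}\ge\alpha_1\|\Delta\|_2^2-\eta\|\Delta\|_1^2
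\qquad\text{whenever }\beta,\beta+\Delta\in\Omega .
\end{equation}
Note also that condition (b) includes the inequalities $4R\eta\le\delta\lambda\le\lambda$.

\paragraph{Step 1: The witness is stationary.}
The vector $\Delta:=\betahat-\betastar$ lies in $\real^S$ and has $\|\Delta\|_1\le\frac32R$, so $\eta\|\Delta\|_1\le\frac38\lambda$. Since $\betahat$ minimizes $\phi$ over a convex set containing $\betastar$, we have $\phi'(\betahat;-\Delta)\ge0$. By~\eqref{EqnDir}, some $w\in\partial\rho_\lambda(\betahat)$ satisfies $\inprod{\nabla\Loss(\betahat)+w}{\Delta}\le0$. Using~\eqref{EqnRSC}, then~\eqref{EqnLip} and condition (a),
\[
\frac{\alpha_1}{k}\|\Delta\|_1^2\le\alpha_1\|\Delta\|_2^2
\le\inprod{-w-\nabla\Loss(\betastar)}{\Delta}+\eta\|\Delta\|_1^2
\le\Big(1+\frac12+\frac38\Big)\lambda\|\Delta\|_1 .
\]
Thus $\|\Delta\|_1<2k\lambda/\alpha_1\le R/2$, and so $\|\betahat\|_1<R$.

For $j\in S$, small moves from $\betahat$ along the coordinate directions $\pm e_j$ therefore stay in $\Feas\cap\real^S$. Hence $\phi'(\betahat;\pm e_j)\ge0$, which says that the $j$th factor of $\partial\phi(\betahat)$ contains $0$. For $j\notin S$, that factor is $\nabla_j\Loss(\betahat)+[-\lambda,\lambda]$, which contains $[-\delta\lambda,\delta\lambda]$ by~\eqref{EqnDual} and condition (b). Consequently,
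\begin{equation}
\label{EqnBox}
\partial\phi(\betahat)\supseteq\{u\in\real^p:\ u_S=0,\ \|u\|_\infty\le4R\eta\}.
\end{equation}
In particular $0\in\partial\phi(\betahat)$, so $\betahat$ is stationary.

\paragraph{Step 2: No other point is stationary.}
Let $\beta\in\Feas$ and $v\in\partial\phi(\beta)$. Put $\nu:=\beta-\betahat$, so that $\|\nu\|_1\le2R$. By~\eqref{EqnBox}, the vector $u:=4R\eta\,\sign(\nu_{S^c})$ belongs to $\partial\phi(\betahat)$. Adding~\eqref{EqnMono} and~\eqref{EqnRSC} gives
\[
\inprod{v-u}{\nu}\ge(\alpha_1-\mu)\|\nu\|_2^2-\eta\|\nu\|_1^2 .
\]
Since $\inprod{u}{\nu}=4R\eta\|\nu_{S^c}\|_1$, the splitting~\eqref{EqnSplit} yields
\begin{equation}
\label{EqnDescent}
\inprod{v}{\nu}\ge(\alpha_1-\mu)\|\nu\|_2^2-\eta\big(\|\nu\|_1^2-4R\|\nu_{S^c}\|_1\big)\ge\kappa\|\nu\|_2^2 .
\end{equation}
As $v$ was arbitrary, \eqref{EqnDir} gives $\phi'(\beta;\betahat-\beta)\le-\kappa\|\nu\|_2^2$. So $\beta$ is not stationary unless $\beta=\betahat$.

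Finally, apply~\eqref{EqnDescent} at $\betahat+t\nu$, for $0<t<1$. It shows that the continuous function $t\mapsto\phi(\betahat+t\nu)-\frac\kappa2t^2\|\nu\|_2^2$ has a nonnegative right derivative there. This function is therefore nondecreasing on $[0,1]$, which proves~\eqref{EqnGrowth}. \qed

\section{Proof of Proposition~\ref{PropSharp}}
\label{AppSharp}

\subsection{Proof of part (a)}

By~\eqref{EqnPrintedR}, we have $R\ge60k\lambda/(2\alpha_1-\mu)\ge30k\lambda/\alpha_1$. So~\eqref{EqnPrinted} implies condition (a) of Theorem~\ref{ThmMain}, and the first claim follows. Admissibility also gives
\[
k\eta\le\frac{k\lambda}{4R}\le\frac{2\alpha_1-\mu}{240}.
\]
The right side is less than $\alpha_1-\mu$ exactly when $\mu<\frac{238}{239}\alpha_1$. \qed

\subsection{Proof of part (b)}

Here $\alpha_1-\mu\le k\eta$, and $\mu\ge\frac{238}{239}\alpha_1>0$ by part (a). We build a loss whose curvature cancels that of the penalty along a short segment. Let $\Omega=\real^p$, let $\rho_\lambda$ be the MCP with concavity $\mu$, and set
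\[
S:=\{1,\dots,k\},\qquad \betastar:=\frac\lambda\mu\mathbf{1}_S,\qquad
\xi:=\frac{\mathbf{1}_S}{\sqrt k},\qquad M:=\max\{\alpha_1,2\alpha_2\}.
\]
Choose a smooth $H:\real\to\real$ with $H'(0)=0$ and $0\le H''\le1$, such that $H''=1$ on $[-\frac18,\frac18]$ and $H''=0$ outside $[-\frac14,\frac14]$. Define
\[
\Loss(\beta):=\frac M2\|\beta-\betastar\|_2^2-(M-\mu)\,H\big(\inprod{\xi}{\beta-\betastar}\big).
\]
This nonrandom loss has $\nabla^2\Loss\succeq\mu I$ and $\nabla\Loss(\betastar)=0$, so $\betastar$ is its unique minimizer. Also $2\|\betastar\|_1=2k\lambda/\mu\le30k\lambda/\alpha_1\le R$. Hence~\eqref{EqnPrinted} holds. The gradient of $\Loss$ maps $\real^S$ into $\real^S$, so $\zhat_{S^c}=0$ for every choice of $\betahat$, and condition (b) holds.

To check RSC, put $s:=\inprod{\xi}{\Delta}$, so that $s^2\le\|\Delta\|_2^2$ and $ks^2\le\|\Delta\|_1^2$. Since $0\le H''\le1$ and $\int H''\le\frac12$,
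\[
\inprod{\nabla\Loss(\beta+\Delta)-\nabla\Loss(\beta)}{\Delta}\ge M\|\Delta\|_2^2-(M-\mu)\min\{s^2,\ |s|/2\}.
\]
The first term of the minimum gives~\eqref{EqnRSC1}, because
\[
(M-\mu)s^2\le(M-\alpha_1)s^2+k\eta s^2\le(M-\alpha_1)\|\Delta\|_2^2+\eta\|\Delta\|_1^2 .
\]
The second gives~\eqref{EqnRSC2}, because $M\|\Delta\|_2^2-\frac M2\|\Delta\|_2\ge\alpha_2\|\Delta\|_2$ when $\|\Delta\|_2\ge1$.

Now let $0\le t<\min\{\lambda/\mu,\ 1/(8\sqrt k)\}$. The point $\beta:=\betastar-t\mathbf{1}_S$ is feasible. It has $\nabla\Loss(\beta)=-\mu t\mathbf{1}_S$, while $\rho_\lambda'(\beta_j)=\mu t$ for $j\in S$. So $0\in\partial\phi(\beta)$, and all these points are stationary. \qed

\section{Proof of Theorem~\ref{ThmInf}}
\label{AppInf}

By~\eqref{EqnRSC}, the loss is strongly convex on $\Omega\cap\real^S$ with modulus $\alpha_1-k\eta>0$, so $\Qhat_{SS}$ is invertible. By Theorem~\ref{ThmMain}, the vector $w:=-\nabla\Loss(\betahat)$ lies in $\partial\rho_\lambda(\betahat)$. The rows indexed by $S$ in the identity $\Qhat(\betahat-\betastar)=\nabla\Loss(\betahat)-\nabla\Loss(\betastar)$ give
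\begin{equation}
\label{EqnError}
\betahat_S-\betastar_S=-(\Qhat_{SS})^{-1}\big(\nabla\Loss(\betastar)_S+w_S\big).
\end{equation}
Part (a) now follows from~\eqref{EqnLip}. Under the assumptions of part (b), it gives $|\betahat_j|\ge\gamma\lambda$ for all $j\in S$, and so $w_S=0$. Then $\nabla\Loss(\betahat)_S=0$, and strong convexity gives $\betahat=\boracle$. Setting $w_S=0$ in~\eqref{EqnError} gives the sharper bound. \qed

\section{Proof of Corollary~\ref{CorOLS}}
\label{AppOLS}

As in~\cite{FanEtal14}, we control the oracle estimator on $S$ and its gradient off $S$. By~\eqref{EqnRSC}, we have $X_S^TX_S\succeq n(\alpha_1-k\eta)I$. Let $\Pi$ be the projection onto the orthogonal complement of the columns of $X_S$. Then
\[
\boracle_j-\betastar_j=e_j^T(X_S^TX_S)^{-1}X_S^T\epsilon\quad(j\in S),
\qquad
\nabla_j\Loss(\boracle)=-\frac{X_j^T\Pi\epsilon}{n}\quad(j\notin S).
\]
Each of these $p$ variables has the form $\inprod{a}{\epsilon}$, with $\|a\|_2^2\le1/(n(\alpha_1-k\eta))$ in the first case and $\|a\|_2^2\le1/n$ in the second. By the Chernoff bound, $|\inprod{a}{\epsilon}|$ exceeds $2\sigma\|a\|_2\sqrt{\log p}$ with probability at most $2p^{-2}$. So with probability at least $1-2/p$,
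\[
\|\boracle-\betastar\|_\infty\le r\qquad\text{and}\qquad
\|\nabla\Loss(\boracle)_{S^c}\|_\infty\le\lambda_0\le\lambda-4R\eta .
\]
On this event, $\boracle$ is feasible and has the signs of $\betastar$. For $j\in S$ we have $|\boracle_j|\ge\gamma\lambda$, so $\rho'_\lambda(\boracle_j)=0=\nabla_j\Loss(\boracle)$. Hence~\eqref{EqnBox} holds at $\boracle$. Step~2 of Appendix~\ref{AppMain} uses nothing about the witness beyond feasibility and~\eqref{EqnBox}, so $\boracle$ is the unique stationary point. \qed

\end{document}
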